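# A Complete Picard–Fuchs System in Closed Form for Massive $N=2$ Seiberg–Witten Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Picard–Fuchs equations of asymptotically free $N=2$ gauge theories with a classical gauge group and massive fundamental hypermultiplets are obtained in closed form. For rank $r\geq 3$ they consist of $r(r-1)/2$ equations of second order and a single equation of third order. For all values of the masses, not all zero, their solutions are proved to be exactly the Seiberg–Witten periods. The order is optimal: all the second-order equations satisfied by the periods, taken together, admit exactly one further independent solution, $a\cdot a_D-2{\cal F}$.

## 1. Introduction.

The Coulomb phase of an $N=2$ gauge theory is described at low energies by a family of Riemann surfaces carrying a meromorphic differential $\lambda$ [1]. For classical gauge groups with $N_f$ fundamental hypermultiplets the surfaces are hyperelliptic [2]. The Seiberg–Witten (SW) periods of $\lambda$ along a symplectic basis of cycles determine the prepotential ${\cal F}$ through
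$$
\vec\Pi=(\vec a,\vec a_D),\qquad a_D^I={\partial{\cal F}\over\partial a_I},\qquad I=1,\dots,r, \tag{1.1}
$$
where $r$ is the rank. Their dependence on the moduli is governed by the Picard–Fuchs (PF) equations.

Without bare masses these equations are of second order. After the first examples [3], formulae valid at arbitrary rank were found by Ito and Sasakura [4], Alishahiha [5], and Isidro, Mukherjee, Nunes and Schnitzer [6].

Masses give $\lambda$ residues, and much less is known in that case. Third-order equations were worked out for $SU(2)$ [7] and $SU(3)$ [8]. The most general result of which we are aware is the algorithm of Isidro *et al.* [9], which produces $r^2$ third-order equations for any given classical group. It requires the inverses of a $2r\times 2r$ matrix $M$ and of $r\times r$ matrices $B_i$, whose invertibility was observed in examples. It gives no formula valid for all ranks, and the solution space of its output was not determined. Later work includes $SU(2)$ systems containing mass derivatives [10], first-order Gauss–Manin systems for universal families of curves [11], and strong-coupling expansions for pure $SU(N)$ [12].

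In this paper we solve the massive problem in closed form. Let the gauge group be $SU(r+1)$, $Sp(2r)$, $SO(2r+1)$ or $SO(2r)$, with $r\geq3$. Let $N_f$ be any value allowed by asymptotic freedom, and let the masses be arbitrary but not all zero. We prove the following.

1. The periods satisfy the $r(r-1)/2$ second-order equations (2.8) and (4.4), and the one third-order equation (4.7). Each operator is either a difference of two derivatives or an explicit $3\times3$ determinant. The discriminant of the curve does not enter.
2. The solutions are exactly the periods, which form a space of dimension $2r+1$. Every other PF equation is a consequence of these.
3. Our second-order equations span all those satisfied by the periods, and they have exactly $2r+2$ independent solutions. One third-order equation is thus both necessary and sufficient.

At rank 2 the same formulae give a complete system with one second-order and two third-order equations.

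Section 2 puts all the curves in a common form, and section 3 exhibits the relations among periods that we need. The equations are derived in section 4 and shown to be complete in section 5. Sections 6 and 7 contain comments and conclusions. A non-degeneracy property used in section 5 is proved in the appendix.

## 2. Formulation of the problem.

The curves of [2], in the conventions of [9] and up to constant shifts of the moduli $u_0,\dots,u_{r-1}$, can all be written as
$$
Y^2=W(z)={S(z)^2-G(z)\over z^{\epsilon}},\qquad \epsilon\in\{0,1\}. \tag{2.1}
$$
The masses $m_a$ and the scale $\Lambda\neq0$ are held fixed throughout.

a) $SU(r+1)$. Here $\epsilon=0$, $z=x$, and
$$
S=z^{r+1}+\sigma z^r+\sum_{i=0}^{r-1}u_iz^i,\qquad G=\Lambda^{2r+2-N_f}\prod_a(z+m_a).
$$
The constant $\sigma$ is needed only for $N_f=2r+1$, and its value is immaterial.

b) $Sp(2r)$. Here $\epsilon=1$, $z=x^2$, and
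$$
S=z^{r+1}+\sum_{i=0}^{r-1}u_iz^{i+1}+c,\qquad G=\Lambda^{2(2r+2-N_f)}\prod_a(z+m_a^2),\qquad c^2=G(0).
$$

c) $SO(N_c)$. Here $\epsilon=1$, $z=x^2$, $Y=xy$, and $S$ is as in b) with $c=0$. One has
$$
G=\Lambda^{2(N_c-2-N_f)}z^{\rho}\prod_a(z-m_a^2),
$$
with $\rho=3$ for $N_c=2r+1$ and $\rho=4$ for $N_c=2r$.

In b) and c) we have divided the curve by the lift of $x\to-x$ that preserves $\lambda$. In every case asymptotic freedom means
$$
b:=r+1-\tfrac12\deg G>0 .
$$
Hence $W$ is monic of degree $d=2r+2-\epsilon$, and the genus is $r$. We assume $r\geq 2$, rank 1 being covered by [7].

Write a prime for $\partial/\partial z$ and $\partial_i$ for $\partial/\partial u_i$, so that $\partial_iW=2z^iS$. The rational functions
$$
\gamma={G'\over2G}-{\epsilon\over2z},\qquad E=z^{-\epsilon}\Big(S'-{G'\over2G}S\Big) \tag{2.2}
$$
behave at infinity as $\gamma=(d/2-b)/z+O(z^{-2})$ and $E\sim bz^{r-\epsilon}$. They satisfy
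$$
SE=\tfrac12W'-\gamma W. \tag{2.3}
$$
The SW differential, normalised as $1+\epsilon$ times that of [9], is
$$
\lambda=-(1+\epsilon)\,{zE\,{\rm d}z\over Y}. \tag{2.4}
$$
From (2.3) and $\partial_iE=(i+\epsilon/2)z^{i-1}-z^i\gamma$ one finds
$$
\partial_i\lambda={z^i{\rm d}z\over Y}-(1+\epsilon)\,{\rm d}\Big({z^{i+1}\over Y}\Big). \tag{2.5}
$$

Let $z_j$ be the distinct zeros of $G$, omitting the origin if $\epsilon=1$, and let $2\nu_j$ be their multiplicities. We work on the set ${\cal U}$ of moduli for which $W$ has simple zeros and all $S(z_j)\neq0$.

This Zariski-open set is not empty. To see this, vary $u_0$ alone. For all but finitely many values, $S(z_j)\neq0$ and, if $\epsilon=1$, also $W'(0)\neq0$. Any remaining multiple zero of $W$ makes $u_0$ a critical value of the non-constant algebraic function $z^{-\epsilon}(\pm\sqrt G-S|_{u_0=0})$, and there are finitely many such values.

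On a simply connected domain in ${\cal U}$, a *period* $\Pi$ will mean a complex linear combination of integrals of $\lambda$ over closed cycles. By (2.5) the residues of $\lambda$ do not depend on the moduli. Above $z_j$ they equal $\pm(1+\epsilon)\nu_jz_j^{1-\epsilon/2}$, and one of these is non-zero because some mass is. The periods are therefore spanned by $1$, $a_I$ and $a_D^I$.

Let $P_n$ denote the polynomials in $z$ of degree at most $n$. For a polynomial $\phi$ and a fixed cycle, define
$$
[\phi]_1=\oint{\phi\,{\rm d}z\over Y},\qquad
[\phi]_2=-\oint{\phi S\,{\rm d}z\over Y^3},\qquad
[\phi]_3=\oint\phi\Big({3S^2\over Y^5}-{z^\epsilon\over Y^3}\Big){\rm d}z. \tag{2.6}
$$
Then $\partial_i\Pi=[z^i]_1$, and $\partial_i[z^n]_s=[z^{n+i}]_{s+1}$ for $s=1,2$.

For $\phi\in P_{s(r-1)}$, let $D_s(\phi)$ be the operator obtained on replacing each $z^n$ by $\partial_{i_1}\cdots\partial_{i_s}$, where the indices add up to $n$ and differ by at most one. Coefficients always stand to the left of derivatives. Thus
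$$
[\phi]_s=D_s(\phi)\,\Pi\qquad\hbox{for }\phi\in P_{s(r-1)}. \tag{2.7}
$$
As in the massless case [4, 5], this gives at once $(r-1)(r-2)/2$ equations,
$$
H_{ij}\Pi=0,\qquad H_{ij}=\partial_i\partial_j-D_2(z^{i+j}),\qquad j\geq i+2. \tag{2.8}
$$

## 3. The period relations.

The massless equations of [4, 5] come from exact forms. By (2.3),
$$
{\rm d}\Big({z^k\over Y}\Big)=\Big({kz^{k-1}-z^k\gamma\over Y}-{z^kE\,S\over Y^3}\Big){\rm d}z. \tag{3.1}
$$
With masses, $E$ and $\gamma$ have poles at the $z_j$, so (2.7) cannot be applied. We remove the poles by adding the vanishing expression $gS/Y-gWS/Y^3$, for a suitable rational function $g$. For $0\leq k\leq d-1$, set
$$
g_k=\sum_j{\nu_j\,z_j^k\over S(z_j)\,(z-z_j)}. \tag{3.2}
$$
When $\epsilon=1$ and $k=0$ the origin also needs attention, and the definition is modified as follows.

- If $G(0)\neq0$, add $-1/(2cz)$ to $g_0$.
- If $G$ has a simple zero at the origin, add $u_0/(2G'(0)z)$ to $g_0$.
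- If $G$ has a multiple zero at the origin, as it does for $SO(N_c)$, then $S(0)=W(0)=0$. Take $g_0=1/z$, and read the monomial $z^k$ as $0$ in (3.3)–(3.5).

Define a polynomial $s_k$ and a scalar $\kappa_k$ by the expansion at infinity
$$
{z^kE\over W}+g_k=s_k(z)+{\kappa_k\over z}+O(z^{-2}). \tag{3.3}
$$
One has $\deg s_k\leq r-1-\epsilon$. For $k\leq r$ the polynomial $s_k$ vanishes and $\kappa_k$ is the sum of the residues of $g_k$. Now put
$$
\begin{aligned}
A_k&=z^kE+(g_k-s_k)W-{\kappa_k\over d}W',\\
h_k&=kz^{k-1}-z^k\gamma+(g_k-s_k)S-{2\kappa_k\over d}S'.
\end{aligned} \tag{3.4}
$$

Both are polynomials. At $z_j$ the residues of $\gamma$ and $E$ are $\nu_j$ and $-\nu_jS(z_j)/z_j^\epsilon$, while $W(z_j)=S(z_j)^2/z_j^\epsilon$, so these poles cancel. For $\epsilon=1$ the poles of $E$ and $\gamma$ at the origin are at most simple, and matter only for $k=0$. In the first two cases above the added residue is $-{\rm Res}_0E/W(0)$. It removes the pole of $A_0$ and leaves $h_0$ regular. In the third case $W/z$ and $S/z$ are polynomials.

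Introduce also
$$
f_k=z^k-{2\kappa_k\over d}S,\qquad C_k=z^k\gamma-(g_k-s_k)S. \tag{3.5}
$$
Equations (2.3) and (3.4) give
$$
SA_k=\tfrac12f_kW'-C_kW,\qquad h_k=f_k'-C_k. \tag{3.6}
$$
In particular $C_k$ is a polynomial, and ${\rm d}(f_k/Y)=(h_k/Y-A_kS/Y^3)\,{\rm d}z$. Integrating, we arrive at *the period relations*
$$
[A_k]_2+[h_k]_1=0,\qquad 0\leq k\leq d-1. \tag{3.7}
$$

By (3.3), $A_k/W=O(z^{-2})$, so $A_k\in P_{d-2}$. In fact, *the $A_k$ with $k\neq r+1$ form a basis of $P_{d-2}$.* There are $d-1$ of them, so we need only check independence.

Suppose that $\sum x_kA_k=0$, and let $f=\sum x_kf_k$. By (3.6), $W$ divides $fW'$. As $W$ has simple zeros and $\deg f<d$, we have $f=0$. The coefficient of $z^{r+1}$ in $f$ gives $\sum x_k\kappa_k=0$, and the other coefficients then give $x_k=0$. In the third case above this leaves $x_0$, which vanishes because $A_0(0)=(1-1/d)W'(0)\neq0$.

## 4. Derivation of the Picard–Fuchs equations.

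Take $A\in P_{2r-\epsilon}$ and $h\in P_{r-1+\epsilon}$. Only two monomials in such a pair lie outside the range of (2.7). Their integrals are
$$
X_1=[z^{2r-1}]_2,\qquad
X_2=\begin{cases}[z^{2r}]_2,&\epsilon=0,\\ [z^r]_1,&\epsilon=1.\end{cases}
$$
Let $p(A,h)$ be the coefficient of $z^{2r-1}$ in $A$. Let $q(A,h)$ be the coefficient of $z^{2r}$ in $A$ if $\epsilon=0$, and that of $z^r$ in $h$ if $\epsilon=1$. Let ${\cal O}(A,h)$ be $D_2(A)+D_1(h)$ with these two monomials omitted. Then
$$
[A]_2+[h]_1={\cal O}(A,h)\,\Pi+p(A,h)X_1+q(A,h)X_2. \tag{4.1}
$$

For $k\leq r$ we have $h_k\in P_r$, and its coefficient of $z^r$ is $\kappa_k(1-2(r+1)/d)=-\epsilon\kappa_k/d$. So (4.1) applies to $(A_k,h_k)$. In an obvious notation, (3.7) becomes
$$
{\cal O}_k\Pi+p_kX_1+q_kX_2=0,\qquad 0\leq k\leq r. \tag{4.2}
$$

Two of these relations serve to eliminate $X_1$ and $X_2$. Set $l=r-1$ if $\epsilon=0$ and $l=1$ if $\epsilon=1$, and define
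$$
\delta=p_lq_r-q_lp_r. \tag{4.3}
$$
To see that $\delta$ does not vanish identically, let $u_0\to\infty$ with the other moduli fixed. The residues of $g_l$ and $g_r$ are $O(1/u_0)$. Only coefficients of $W$ of degree at least $2r$ enter $p_k$ and $q_k$, and these do not depend on $u_0$. Neither does the polynomial part of $E$.

- For $\epsilon=0$ it follows that $p_l\to b$, $q_l\to0$ and $q_r\to b$, with $p_r$ bounded. Hence $\delta\to b^2$.
- For $\epsilon=1$ it follows that $p_r\to b$, that $p_1$ and $q_r$ are $O(1/u_0)$, and that $u_0q_1\to-\sum_j\nu_j/d$. Hence $u_0\delta\to b\sum_j\nu_j/d\neq0$.

Eliminating $X_1$ and $X_2$ leaves $r-1$ equations,
$$
L_k\Pi=0,\qquad
L_k=\det\begin{pmatrix}p_l&q_l&{\cal O}_l\\ p_r&q_r&{\cal O}_r\\ p_k&q_k&{\cal O}_k\end{pmatrix},
\qquad 0\leq k\leq r-1,\quad k\neq l. \tag{4.4}
$$
Together with (2.8), these are *the second-order PF equations*. There are $r(r-1)/2$ of them.

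To obtain equations of third order, differentiate (3.7) with respect to $u_0$:
$$
[A_k]_3+[\partial_0A_k+h_k]_2+[\partial_0h_k]_1=0. \tag{4.5}
$$
We check that (4.1) applies to the last two terms for every $k\leq d-1$. From (3.4) and the bound on $\deg s_k$, we have $\partial_0A_k+h_k\in P_{2r-\epsilon}$. Next, $\partial_0E=O(1/z)$ and $\partial_0W=2S$ imply $\partial_0(z^kE/W)=O(z^{-2})$. Hence $\partial_0s_k=0$ and $\partial_0g_k=\partial_0\kappa_k/z+O(z^{-2})$. It follows that
$$
\partial_0h_k=S\,\partial_0g_k+z^\epsilon(g_k-s_k)-{2\over d}\big(S'\partial_0\kappa_k+\epsilon\kappa_k\big)
$$
lies in $P_r$, with coefficient of $z^r$ equal to $-\epsilon\,\partial_0\kappa_k/d$, as required.

Suppose that $r\geq3$. Then $d-2\leq3r-3$, so $D_3(A_k)$ is defined. We need only the case $k=d-1$. Let $p_*$ and $q_*$ be the values of $p$ and $q$ on the pair $(\partial_0A_{d-1}+h_{d-1},\,\partial_0h_{d-1})$, and put
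$$
{\cal O}_*=D_3(A_{d-1})+{\cal O}(\partial_0A_{d-1}+h_{d-1},\,\partial_0h_{d-1}). \tag{4.6}
$$
The same elimination gives
$$
T\Pi=0,\qquad
T=\det\begin{pmatrix}p_l&q_l&{\cal O}_l\\ p_r&q_r&{\cal O}_r\\ p_*&q_*&{\cal O}_*\end{pmatrix}, \tag{4.7}
$$
which is *the third-order PF equation*.

For $r=2$, expand any $\phi\in P_3$ in the basis of section 3 and take the same combination of the relations (4.5). Using it as the last row in (4.7) gives a PF operator $T_\phi$ with third-order part $\delta D_3(\phi)$.

## 5. Completeness of the Picard–Fuchs equations.

We now count the solutions. Define a linear functional on polynomials by
$$
\ell(\phi)=\sum_{W(e)=0}{\phi(e)S(e)\over W'(e)^2}. \tag{5.1}
$$
Let $\langle\vec\Pi,\vec\Pi'\rangle=\sum_I(a_Ia_D'^I-a_D^Ia_I')$ be the symplectic form on period vectors, and read the brackets (2.6) as such vectors. For $\phi,\phi'\in P_{r-1}$ and $A\in P_{2r-2}$, the Riemann bilinear relations [13] give
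$$
\langle[\phi]_1,[\phi']_1\rangle=0,\qquad \langle[\phi]_1,[A]_2\rangle=-8\pi i\,\ell(\phi A). \tag{5.2}
$$
Indeed, $\eta=-AS\,{\rm d}z/Y^3$ has poles only at the zeros $e$ of $W$, and has no residues. In the local coordinate $Y$ its polar part is $-2A(e)S(e)\,{\rm d}Y/(W'(e)Y^2)$. A primitive of $\phi\,{\rm d}z/Y$ is a constant plus $2\phi(e)Y/W'(e)+O(Y^3)$. The pairing is $2\pi i$ times the sum of the residues of their product, which gives (5.2). This is a version of the residue formula for the third derivatives of ${\cal F}$ [14].

For $n\leq3r-3$, let
$$
K_n=\{B\in P_n:\ \ell(B\phi)=0\ \hbox{ for all }\phi\in P_{3r-3-n}\},
$$
and let $K_n=P_n$ for larger $n$. The appendix shows that, for generic moduli,
$$
K_r=0\quad(r\geq3),\qquad K_1=0\quad(r=2). \tag{5.3}
$$
As $K_{r-1}\subset K_r$, we have $K_{r-1}=0$ in either case. Fix a point $u^0$ of our domain at which (5.3) holds and $\delta\neq0$.

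**a) The periods and their second-order equations.** Since $K_{r-1}=0$, the map $A\mapsto\ell(A\,\cdot\,)$ takes $P_{2r-2}$ onto the dual of $P_{r-1}$. Its kernel $K_{2r-2}$ therefore has dimension $r-1$.

The vectors $\partial_i\vec\Pi$ are the periods of a basis of holomorphic forms, so they are a basis of a Lagrangian subspace of ${\mathbb C}^{2r}$. By (5.2), the first and second derivatives of $\vec\Pi$ then span ${\mathbb C}^{2r}$. No non-trivial combination of the $a_I$ and $a_D^I$ can therefore be constant, and *the space of periods has dimension $2r+1$.*

Consider an operator of order at most two that annihilates the periods. It has no term of order zero, since $1$ is a period. Modulo the $H_{ij}$ it equals $D_2(A)+D_1(h)$, and (5.2) forces $A\in K_{2r-2}$.

For $L_k$, this polynomial $A$ is $\delta A_k$ plus a combination of $A_l$ and $A_r$. These $r-1$ polynomials are independent by section 3, so they form a basis of $K_{2r-2}$. Subtracting a combination of the $L_k$ from the given operator thus leaves one of first order. It must vanish, because the $\partial_i\vec\Pi$ are independent. Hence *every PF operator of order at most two is a linear combination of the $H_{ij}$ and $L_k$.*

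**b) An additional solution.** Let
$$
\mu=\sum_Ia_Ia_D^I-2{\cal F},\qquad\hbox{so that}\qquad \partial_k\mu=\langle\vec\Pi,\partial_k\vec\Pi\rangle. \tag{5.4}
$$
Differentiating and using (5.2), we obtain
$$
\partial_j\partial_k\mu=\langle\vec\Pi,\partial_j\partial_k\vec\Pi\rangle,\qquad
\partial_i\partial_j\partial_k\mu=\langle\vec\Pi,\partial_i\partial_j\partial_k\vec\Pi\rangle-8\pi i\,\ell(z^{i+j+k}). \tag{5.5}
$$
So $\mu$ satisfies all the second-order equations.

On the other hand, (3.6) gives
$$
\ell(A_{d-1})={1\over2}\sum_{W(e)=0}{f_{d-1}(e)\over W'(e)}={1\over2}, \tag{5.6}
$$
because $f_{d-1}$ and $W$ are monic of degrees $d-1$ and $d$. For $r\geq3$ we conclude that
$$
T\mu=-4\pi i\,\delta\neq0. \tag{5.7}
$$
In particular, $\mu$ is not a period.

**c) An upper bound.** We count by means of principal symbols, as is customary in mirror symmetry [15]. Replace $\partial_i$ by a variable $\xi_i$, and let $J\subset{\mathbb C}[\xi]$ be the ideal generated by the principal symbols of a system at $u^0$. The lowest non-zero homogeneous term in the Taylor series of a solution at $u^0$ is annihilated by $J$, acting as operators with constant coefficients. The number of independent solutions is therefore at most $\dim{\mathbb C}[\xi]/J$.

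Modulo the symbols of the $H_{ij}$, any monomial reduces to one whose indices differ by at most one, since each replacement lowers the sum of the squares of the indices. The substitution $\xi_i\mapsto z^i$ thus identifies the part of degree $s$ of that quotient with $P_{s(r-1)}$. By a), dividing further by the symbols of the $L_k$ leaves
$$
R_0={\mathbb C},\qquad R_1=P_{r-1},\qquad R_s=P_{s(r-1)}\big/K_{2r-2}P_{(s-2)(r-1)}\quad(s\geq2).
$$
In particular $\dim R_1=\dim R_2=r$.

For the higher degrees we use Sylvester's theorem [16]. Let $\ell$ be a non-zero linear functional on binary forms of degree $N$. Its apolar ideal consists of the forms $B$ with $\ell(B\phi)=0$ for all $\phi$ of complementary degree, together with all forms of degree above $N$. The theorem states that this ideal is generated by two forms, whose degrees $n_1\leq n_2$ satisfy $n_1+n_2=N+2$.

Identify $P_n$ with the binary forms of degree $n$, and take $N=3r-3$. The apolar ideal is then $\bigoplus K_n$. For $r\geq3$, (5.3) says that $n_1\geq r+1$, and hence $n_2\leq2r-2$. So $K_{2r-2}$ generates the ideal in all higher degrees, and
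$$
R_3=P_{3r-3}/\ker\ell,\qquad R_s=0\quad(s\geq4).
$$
The second-order equations thus have at most $1+r+r+1$ independent solutions. The symbol of $T$ is $\delta A_{d-1}$, which by (5.6) spans $R_3$. Adding $T$ lowers the bound to $2r+1$.

Both bounds are attained, by a) and b). We have proved our main result.

*For $r\geq3$, on any simply connected domain in ${\cal U}$, the holomorphic solutions of the second-order equations (2.8) and (4.4) have the basis $1,a_I,a_D^I,\mu$. Those which also satisfy (4.7) have the basis $1,a_I,a_D^I$, and are exactly the SW periods.*

For $r=2$ there is a single second-order operator, $L_0$, and $\dim R_3=2$. Adjoin $T_\phi$ for two cubics $\phi$ that span $R_3$. The bound becomes $1+2+2=5$, so this system is complete too.

Finally, consider differential operators with coefficients rational in the moduli. By the same count of symbols, the left ideal generated by our operators has codimension at most $2r+1$ over ${\mathbb C}(u)$. It is contained in the annihilator of the periods. That annihilator has codimension at least $2r+1$, because it has $2r+1$ independent solutions. The two ideals coincide, so *every PF equation follows from ours.*

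## 6. Final Comments.

Whatever the rank, the entries of (4.4) have coefficients of degree at most three in the $u_i$ and the quantities $1/S(z_j)$. The matrices $M$ and $B_i$ of [9] are never inverted.

For $SU(r+1)$ with all masses equal to $m$, one has $g_{k+1}+mg_k=0$. Then $r-2$ of the equations (4.4) can be replaced by
$$
\Big\{D_2\big(z^k[(z+m)S'-\tfrac12N_fS]\big)+(k+1-\tfrac12N_f)\,\partial_k+km\,\partial_{k-1}\Big\}\Pi=0,
\qquad 0\leq k\leq r-3, \tag{6.1}
$$
whose coefficients are linear in the moduli.

For the unitary groups our formulae remain valid when all masses vanish, which permits a comparison with known results. For $SU(4)$ with one massless flavour, $X_1$ and $X_2$ drop out of the relation $k=1$ of (4.2), and also out of the combination
$$
\begin{aligned}
56u_0{\cal O}_0+56u_1{\cal O}_1-4u_2{\cal O}_2={}&217u_1\partial_2^2+(8u_2^2+224u_0)\partial_1\partial_2+117u_1u_2\partial_1^2\\
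&+(49u_1^2+128u_0u_2)\partial_0\partial_1+49\big(u_0u_1-\tfrac12\Lambda^7\big)\partial_0^2\\
&+8u_2\partial_1+49u_1\partial_0 .
\end{aligned} \tag{6.2}
$$
Modulo $H_{02}$, the operators (6.2) and $-2{\cal O}_1$ are the ${\cal L}_0$ and ${\cal L}_1$ of eq. (49) in the second paper of [5]. The moduli $u_2,u_3,u_4$ used there are our $-u_2,-u_1,-u_0$. The term with coefficient $128$ there is to be read as $128u_2u_4$, as dimensional analysis requires.

The drop in order in the massless limit, discussed in [7, 9], also has a simple explanation. When all residues of $\lambda$ vanish, $\lambda$ defines a cohomology class of the compact curve. That class is a combination of its own first and second derivatives. This yields a second-order equation with a term of order zero, which is impossible as long as $1$ is a period.

The solutions $1,a_I,a_D^I,\mu$ of the second-order equations have the form of the period vector of a Calabi–Yau threefold [17]. In local mirror symmetry, Forbes and Jinzenji [18] modified the PF operators in order to gain additional solutions of this kind. Here such a solution is forced by the second-order equations, and $T$ serves to remove it.

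## 7. Summary and Conclusions.

We have replaced the algorithm of [9] by formulae valid for all classical gauge groups of rank at least 2, all asymptotically free values of $N_f$, and all masses not simultaneously zero. Coincident masses are included. The formulae rest on cancelling the mass poles in the exact forms ${\rm d}(z^k/Y)$, after which only two unwanted integrals remain to be eliminated.

For $r\geq3$ the result is $r(r-1)/2$ equations of second order and one of third order, in place of $r^2$ equations of third order. They characterise the SW periods and generate all other PF equations. The third-order equation cannot be dispensed with, since no second-order PF equation in the moduli distinguishes $a\cdot a_D-2{\cal F}$ from a period.

## Appendix. Non-degeneracy of the Functional $\ell$

We prove (5.3), keeping $\Lambda$ and the masses fixed. Let $n=r$ if $r\geq3$ and $n=1$ if $r=2$, and take $B\in K_n$.

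Let $f\in P_{d-1}$ take the values $2B(e)S(e)/W'(e)$ at the zeros $e$ of $W$. Then $BS=\frac12fW'-gW$ for some polynomial $g$. Partial fractions give
$$
{f\over W}=2\sum_{i\geq0}{\ell(Bz^i)\over z^{i+1}},
$$
and the terms with $i\leq3r-3-n$ vanish. With $w=3-\epsilon-(r-n)$, we therefore have
$$
f\in P_w,\qquad g\in P_{w-1},\qquad \tfrac12fW'-gW\in S\cdot P_n. \tag{A.1}
$$
It is enough to show that (A.1) forces $f=g=0$ for generic $u$.

Conditions (A.1) are homogeneous linear equations for $f$ and $g$, with coefficients polynomial in $u$. It therefore suffices to find one point $u$, not necessarily in ${\cal U}$, at which they have only the zero solution. At a zero $\alpha$ of $S$ with $\alpha^\epsilon G(\alpha)\neq0$, they imply by (2.3) that
$$
f(\alpha)\gamma(\alpha)=g(\alpha). \tag{A.2}
$$

**a) $SU(r+1)$.** Here $w\leq r$. Since $n+r+1<d$, the polynomial $g$ is the polynomial part of $fW'/2W$.

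Take $u_0=-t^{r+1}$ and all other moduli zero. Set $z=t\zeta$ and $f(z)=F(\zeta)$, and regard (A.2), multiplied by $t$, as a linear system for $F$. As $t\to\infty$, the rescaled zeros of $S$ tend to the $(r+1)$-th roots of unity $\beta$. Moreover
$$
t\gamma\to{N_f\over2\zeta},\qquad {tW'\over2W}\to{(r+1)\zeta^r\over\zeta^{r+1}-1}={r+1\over\zeta}+O(\zeta^{-r-2}).
$$
Hence $tg\to(r+1)(F(\zeta)-F(0))/\zeta$, and the limiting system is
$$
\tfrac12N_f\,F(0)-b\,\big(F(\beta)-F(0)\big)=0 .
$$
The left-hand side is a polynomial in $\beta$ of degree at most $r$ with $r+1$ zeros, so it vanishes identically. As $N_f>0$ and $b>0$, we get $F=0$. The limiting system has maximal rank, and so does the system for large $t$.

**b) $Sp(2r)$ and $SO(N_c)$.** Any monic $S$ of degree $r+1$ with $S(0)=c$ is allowed, so we may prescribe its zeros $\alpha_1,\dots,\alpha_r$. Fix $\alpha_1,\dots,\alpha_{r-1}$ away from the origin and the zeros of $G$, and let $\alpha_r=t\to\infty$. The remaining zero $\alpha_0$ tends to $0$, and is exactly $0$ if $c=0$.

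In this limit $W(\alpha_0)/W'(\alpha_0)\to0$. For $c\neq0$ this ratio is $1/(2\gamma(\alpha_0))$, and $\gamma$ has a pole at the origin. For $c=0$ it is $-G'(0)/(u_0^2-G''(0)/2)$, and $u_0\to\infty$.

Let $r\geq3$, and write $f=\phi_0+\phi_1z+\phi_2z^2$ and $g=\psi_0+\psi_1z$. The coefficient of $z^{d+1}$ in (A.1) gives $\psi_1=d\phi_2/2$. The condition at $\alpha_0$, divided by $W'(\alpha_0)$, tends to $\phi_0=0$. Condition (A.2) at $\alpha_r$, divided by $t$, tends to $(d/2-b)\phi_2=\psi_1$. Since $b>0$, the limiting system forces $\phi_0=\phi_2=\psi_1=0$.

The conditions at $\alpha_1$ and $\alpha_2$ then read
$$
\phi_1\,\alpha_i\gamma(\alpha_i)=\psi_0,\qquad i=1,2 .
$$
Because some mass is non-zero, $z\gamma(z)$ has a pole and is not constant. We may therefore choose $\alpha_1\gamma(\alpha_1)\neq\alpha_2\gamma(\alpha_2)$, which gives $\phi_1=\psi_0=0$.

For $r=2$ we have $f=\phi_0+\phi_1z$ and $g=\psi_0$. The coefficient of $z^d$ gives $\psi_0=d\phi_1/2$. The conditions at $\alpha_0$ and $\alpha_2$ tend to $\phi_0=0$ and $(d/2-b)\phi_1=\psi_0$, so again $f=g=0$.

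In each case the limiting system has maximal rank, and hence so does the system for large $t$. This proves (5.3).
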